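\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\noindent{\bf Proof.\,}}{\hfill$\Box$\medskip}
\newenvironment{proofcite}[1]{\noindent{\bf Proof of #1.\,}}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\def\C{{\cal C}}
\newcommand{\step}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}

\title{Tiling blown-up cycles with transversal cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $k\geq 4$ and let $G$ have $k$ vertex classes of size $N$, arranged in a cycle. Suppose that each vertex has at least $(k+1)N/(2k)$ neighbors in each of the two classes next to its own. We show that, for large $N$, the vertices of $G$ can be partitioned into $N$ cycles, each meeting every class once. The bound is best possible for every large $N$. This proves, for large $N$, a conjecture of H\"aggkvist and Fischer that was known only asymptotically. We also prove the conjecture of Ergemlidze and Molla in which different pairs of classes may have different minimum degrees.
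\end{abstract}

\section{Introduction}

An {\em $H$-tiling} of a graph $G$ is a family of vertex-disjoint copies of $H$ in $G$, and it is an {\em $H$-factor} if it covers $V(G)$. The minimum degree that forces a $K_k$-factor was found by Corr\'adi and Hajnal~\cite{CoHa} for $k=3$ and by Hajnal and Szemer\'edi~\cite{HaSz} in general.

Fischer~\cite{Fischer} raised the corresponding question for $k$-partite graphs, with a degree condition between each pair of classes. Johansson~\cite{Johansson} answered it asymptotically for triangles. For large graphs, the exact answer is due to Magyar and Martin~\cite{MM} for $k=3$, to Martin and Szemer\'edi~\cite{MSz} for $k=4$, and to Keevash and Mycroft~\cite{KM} for all $k$. Martin and Zhao~\cite{MZ} went on from triangles to $K_{h,h,h}$.

This paper concerns the other natural extension of the triangle problem, in which the triangle is regarded as a cycle. Let $\C_k(N)$ be the family of graphs with vertex classes $V_i$, $i\in\Z_k$, each of size $N$, in which every edge joins some $V_i$ to $V_{i+1}$. We call the bipartite graph $G[V_i,V_{i+1}]$ {\bf layer $i$}. Its minimum degree is $\delta_i(G)$, and $\bar\delta(G)=\min_i\delta_i(G)$. A {\bf transversal cycle} has exactly one vertex in each class, and a {\bf transversal factor} consists of $N$ disjoint transversal cycles. The following conjecture of H\"aggkvist appears in~\cite{Johansson}. Fischer~\cite{Fischer} independently made a similar one.

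\begin{conjecture}[H\"aggkvist, Fischer]\label{conj:HF}
Let $k\geq 3$. If $G\in\C_k(N)$ and $\bar\delta(G)\geq\frac{k+1}{2k}N+1$, then $G$ has a transversal factor.
\end{conjecture}

For $k=3$ and large $N$ this is the theorem of Magyar and Martin, who also showed that the term $+1$ cannot be omitted. For $k\geq 4$, the best previous result is due to Ergemlidze and Molla.

\begin{theorem}[Ergemlidze--Molla~\cite{EM}]
Let $k\geq 4$ and $\eps>0$. If $N$ is large enough, then every $G\in\C_k(N)$ with $\bar\delta(G)\geq\left(\frac{k+1}{2k}+\eps\right)N$ has a transversal factor.
\end{theorem}

Smaller degrees suffice if $G$ is assumed to have no large empty pairs; see He, Nie and Yang~\cite{HNY}. Our main result gives the exact threshold with no further assumption.

\begin{theorem}\label{thm:main}
For every $k\geq 4$ there is an $N_0$ such that the following holds for $N\geq N_0$. Every $G\in\C_k(N)$ with
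$$ \bar\delta(G)\geq\left\lceil\frac{k+1}{2k}N\right\rceil $$
has a transversal factor. The statement becomes false if the bound is lowered by $1$.
\end{theorem}

Thus the triangle is the only cycle for which the term $+1$ is needed in large graphs. Together with~\cite{MM}, we obtain the following.

\begin{corollary}
Conjecture~\ref{conj:HF} holds for every $k\geq 3$ and all $N\geq N_0(k)$.
\end{corollary}

Our proof uses the Regularity Lemma and says nothing about small $N$.

Ergemlidze and Molla~\cite{EM} conjectured that, as long as every layer has minimum degree at least $N/2$, it is enough to impose their bound on the {\em average} of the $\delta_i(G)$. They proved this for $k=3$. Our second result proves their conjecture for all $k$.

\begin{theorem}\label{thm:unequal}
Let $k\geq 3$ and $\eps>0$, and let $N$ be large enough. If $G\in\C_k(N)$ satisfies $\delta_i(G)\geq N/2$ for all $i$ and
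$$ \sum_{i\in\Z_k}\delta_i(G)\geq\left(\frac{k+1}{2}+\eps\right)N , $$
then $G$ has a transversal factor.
\end{theorem}

The proof of Theorem~\ref{thm:main} follows the two-stage plan of Martin and Zhao~\cite{MZ}, which builds on~\cite{MM}. First, a ``fuzzy'' theorem shows that a graph with almost the required degree either has a factor or contains a system of sparse pairs. Second, the exact degree condition supplies edges inside a sparse pair whenever one of its sets is too large. These edges let us move the surplus vertices to other sets, after which the factor can be assembled from a few fixed patterns.

We also borrow two things from~\cite{EM}: an absorbing lemma, and the idea of forming paths from perfect matchings and closing them with a common neighbor. Linear programming duality in a reduced graph was used for multipartite tiling by Martin and Skokan~\cite{MS}, among others. The new ingredients are the classification of nearly tight dual solutions (Lemma~\ref{lem:stability}), a matching lemma for odd $k\geq 5$ (Lemma~\ref{lem:balanced}), and the fractional theorem behind Theorem~\ref{thm:unequal} (Theorem~\ref{thm:frac}).

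Section~\ref{sec:tools} collects the tools. The fuzzy case is treated in Section~\ref{sec:fuzzy} and the extreme case in Section~\ref{sec:extreme}. Theorem~\ref{thm:unequal} is proved in Section~\ref{sec:unequal}, and the lower bound is in Section~\ref{sec:lb}. Theorem~\ref{thm:main} follows at once from Theorems~\ref{thm:fuzzy} and~\ref{thm:extreme} and Proposition~\ref{prop:lb}.

\section{Tools and Definitions}\label{sec:tools}

\subsection{Notation, matchings and weights}

Throughout, $k$ is fixed and
$$ \alpha=\frac{k-1}{2k},\qquad \beta=\frac1k,\qquad\mbox{so that}\quad 2\alpha+\beta=1 . $$
The hypothesis of Theorem~\ref{thm:main} is $\bar\delta(G)\geq(1-\alpha)N$. A vertex {\em misses} the vertices to which it is not adjacent. A walk, path or cycle is {\em forward} if each step goes from some $V_i$ to $V_{i+1}$. Subscripts of vertex classes are always read modulo $k$. For a real function $w$ on the vertices, $w(X)$ is the sum of $w$ over the vertices of $X$.

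Twice we will argue by contradiction with a sequence of counterexamples in which $N\to\infty$. The notation $o(\cdot)$ refers to that sequence and is uniform over the vertices, and we pass to subsequences when convenient. ``Almost all vertices'' means all but $o(N)$ of them, and $X\approx Y$ means $|X\triangle Y|=o(N)$. By Markov's inequality, a nonnegative function with average $o(1)$ is $o(1)$ at almost all vertices.

\begin{proposition}\label{prop:konig}
A bipartite graph with $m$ vertices on each side and minimum degree at least $\delta$ has a matching with at least $\min\{2\delta,m\}$ edges.
\end{proposition}

Indeed, a vertex cover of size less than $m$ omits a vertex on each side, so it contains at least $\delta$ vertices on each side. Now apply K\"onig's theorem.

A {\bf fractional factor} of $G\in\C_k(N)$ assigns nonnegative numbers to the transversal cycles so that the cycles through each vertex have total $1$. If there is none, then Farkas' lemma gives a function $w$ with $w(V(G))<0$ and $w(C)\geq 0$ for all transversal cycles $C$. We use this in the following form.

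\begin{proposition}\label{prop:farkas}
If $G\in\C_k(N)$ has no fractional factor, then there is a $w:V(G)\to\mathbb{R}$ such that $w(C)>w(V(G))/N$ for every transversal cycle $C$.
\end{proposition}

\subsection{The Regularity Lemma and Absorbing Lemma}

A pair $(X,Y)$ is {\em $\eps$-regular} if every subpair $(X',Y')$ with $|X'|>\eps|X|$ and $|Y'|>\eps|Y|$ has density within $\eps$ of that of $(X,Y)$. We use the degree form of Szemer\'edi's lemma, started from the partition into vertex classes; see~\cite{KS}.

\begin{lemma}[Regularity Lemma]\label{lem:reg}
For every $\eps_1>0$ there is an $M=M(\eps_1,k)$ with the following property. If $G\in\C_k(N)$, $N\geq M$ and $d\in[0,1]$, then there are a spanning subgraph $G'$ and at most $M$ disjoint clusters, each inside one class, such that:
\begin{itemize}
\item the clusters have a common size $L\leq\eps_1kN$ and cover all but $\eps_1kN$ vertices;
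\item $\deg_{G'}(v)\geq\deg_G(v)-(d+\eps_1)kN$ for every vertex $v$;
\item in $G'$, each pair of clusters is $\eps_1$-regular, with density $0$ or more than $d$.
\end{itemize}
\end{lemma}

All we need is the following standard consequence.

\begin{lemma}\label{lem:reduced}
Let $k\geq 3$ and $\eps>0$, let $N$ be large enough, and let $G\in\C_k(N)$. There is a graph $R\in\C_k(\ell)$, with $\ell\geq 1/\eps$, whose $i$th class consists of disjoint subsets of $V_i$. These clusters have a common size $L\geq(1-\eps)N/\ell$, and:
\begin{enumerate}
\item $\delta_i(R)/\ell\geq\delta_i(G)/N-\eps$ for all $i$;
\item at most $\eps N^2$ edges of $G$ join clusters that are nonadjacent in $R$;
\item if $R$ has a fractional factor, then $G$ has at least $(1-\eps)N$ disjoint transversal cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reg} with $\eps_1\ll d\ll\eps,1/k$. Keep the same number $\ell\geq(1-k\eps_1)N/L$ of clusters in each class, and join two clusters if their density in $G'$ is positive. The first two properties follow from the bound on $\deg_{G'}$.

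Let $f$ be a fractional factor of $R$. For each transversal cycle $C$ of $R$, select $\lfloor(1-\eps/2)f(C)L\rfloor$ transversal cycles of $G$ in the clusters of $C$, one at a time, from unused vertices. Every cluster always has at least $\eps L/2$ unused vertices. Subsets of this size still form regular pairs of density at least $d/2$ along $C$, so they contain a transversal cycle by the embedding lemma for regular pairs~\cite{KS}. We obtain at least $(1-\eps/2)\ell L-\ell^k\geq(1-\eps)N$ cycles.
\end{proof}

The next statement combines the absorbing lemma and the linking proposition in Section 2 of~\cite{EM}.

\begin{lemma}[Absorbing Lemma~\cite{EM}]\label{lem:absorb}
Let $k\geq 4$ and $c>0$. For every sufficiently small $\sigma>0$ and all large $N$, each $G\in\C_k(N)$ with $\bar\delta(G)\geq(1/2+c)N$ has a set $A$ with the following properties. It contains the same number $z\leq\sigma N$ of vertices from each class. If $G-A$ has at least $N-z-\sigma^2N$ disjoint transversal cycles, then $G$ has a transversal factor.
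\end{lemma}

\section{The Fuzzy Cycle Theorem}\label{sec:fuzzy}

Two configurations have to be set aside.

\begin{definition}
Let $G\in\C_k(N)$ and $\Delta>0$.
\begin{itemize}
\item $G$ is {\bf $\Delta$-twisted} if there are disjoint sets $S_j\subseteq V_j$, $j\in\Z_{2k}$, with $|S_j|\geq(\alpha-\Delta)N$ and $e(S_j,S_{j+k+1})\leq\Delta N^2$ for all $j$.
\item A {\bf $\Delta$-sparse ring} consists of sets $A_i\subseteq V_i$, $i\in\Z_k$, with $|A_i|\geq(\alpha-\Delta)N$ and $e(A_i,A_{i+1})\leq\Delta N^2$ for all $i$.
\end{itemize}
We say that $G$ is in the {\bf extreme case with parameter $\Delta$} if it is $\Delta$-twisted, or if $k$ is odd and $G$ has a $\Delta$-sparse ring.
\end{definition}

In a twisted graph, each class $V_i$ contains two of the sets, namely $S_i$ and $S_{i+k}$.

\begin{theorem}\label{thm:fuzzy}
For every $k\geq 4$ and $\Delta>0$ there are $\eps>0$ and $N_0$ such that the following holds. If $N\geq N_0$ and $G\in\C_k(N)$ has $\bar\delta(G)\geq(1-\alpha-\eps)N$, then $G$ has a transversal factor or is in the extreme case with parameter $\Delta$.
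\end{theorem}

The main work is in the fractional version.

\begin{lemma}\label{lem:stability}
Theorem~\ref{thm:fuzzy} holds with ``fractional factor'' in place of ``transversal factor''.
\end{lemma}

\begin{proofcite}{Theorem~\ref{thm:fuzzy}}
Choose constants $1/N_0\ll\eps\ll\sigma\ll\Delta,1/k$. Since $1-\alpha=1/2+1/(2k)$, Lemma~\ref{lem:absorb} provides a set $A$. Apply Lemma~\ref{lem:reduced} to $G-A$. The resulting graph $R$ has $\bar\delta(R)\geq(1-\alpha-3\sigma)\ell$.

If $R$ has a fractional factor, then $G$ has a transversal factor, because $\eps\leq\sigma^2$. Otherwise, by Lemma~\ref{lem:stability}, $R$ is in the extreme case with parameter $\Delta/2$. Replace each of the sets witnessing this by the union of its clusters. The new sets have at least $(\alpha-\Delta)N$ vertices, and each relevant pair spans at most $(\Delta/2+\eps)N^2\leq\Delta N^2$ edges.
\end{proofcite}

\step{Proof of Lemma~\ref{lem:stability}}

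Suppose that the lemma fails for some $\Delta$, and take a sequence of counterexamples $G$ with $N\to\infty$ and $\eps\to 0$. Write $V=V(G)$ and $a=\lfloor(\alpha+\eps)N\rfloor$. Each vertex misses at most $a$ vertices in each neighboring class, and $2a<N$. In particular, every forward path on at most $k-1$ vertices extends to a transversal cycle.

\step{Step 1: Normalizing the weights}

Take $w$ from Proposition~\ref{prop:farkas}. Let $B_i$ consist of $2a$ vertices of least weight in $V_i$, and let $t_i$ be the least weight in $V_i\setminus B_i$. For $v\in V_i$ put
$$ u(v)=\max\{t_i-w(v),0\} . $$
Thus $u$ vanishes outside $B=\bigcup_iB_i$.

Let $C$ be a transversal cycle. If its vertex in $V_i$ has $w$-weight more than $t_i$, then we can replace that vertex by one of $w$-weight at most $t_i$. This is because there are at least $2a+1$ such vertices, and the two neighbors on the cycle miss at most $2a$ of them. After at most $k$ replacements we reach a cycle $C'$ with
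$$ u(C)\leq u(C')=\sum_it_i-w(C')<\sum_it_i-\frac{w(V)}{N}\leq\frac{u(V)}{N} . $$
Hence $u(V)>0$, and we rescale so that $u(V)=2ak$. Since $2ak/N=k-1+o(1)$ and $u\geq 0$,
\begin{equation}\label{eq:cap}
u(P)\leq k-1+o(1)
\end{equation}
whenever $P$ is a transversal cycle or a forward path on at most $k-1$ vertices. From now on, weight refers to $u$ and we work inside $G[B]$.

Each vertex of $B_i$ has at least $a$ neighbors in each of $B_{i-1}$ and $B_{i+1}$. By Proposition~\ref{prop:konig}, we may fix a permutation $\pi$ of $B$ that takes each $x\in B_i$ to a neighbor $\pi x\in B_{i+1}$. Let $E_i$ denote the average over $B_i$, so that $\sum_iE_iu=k$.

The paths $x,\pi x,\ldots,\pi^{k-2}x$ with $x\in B_{i+1}$ have average weight $k-E_iu$. By~(\ref{eq:cap}), $E_iu\geq 1-o(1)$ for every $i$, and therefore $E_iu=1+o(1)$ for every $i$. Using~(\ref{eq:cap}) again, almost all of these paths have weight $k-1+o(1)$. Comparing the paths that start at $x$ and at $\pi x$ gives
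\begin{equation}\label{eq:period}
u(\pi^{k-1}x)=u(x)+o(1)\qquad\mbox{for almost all }x\in B .
\end{equation}

\step{Step 2: The weights take two values}

For $v\in B$ and $1\leq j\leq k-1$, let $F_j(v)$ be the largest weight of a forward path in $G[B]$ that has $j$ vertices and ends at $v$. For $v\in B_{i+1}$, let $F_j^*(v)$ be the maximum of $F_j$ over the neighbors of $v$ in $B_i$. For $j\leq k-2$ we have
$$ F_{j+1}=u+F_j^*\qquad\mbox{and}\qquad F_j^*(\pi x)\geq F_j(x) . $$
So $E_{i+1}F_{j+1}\geq E_iF_j+1-o(1)$. As $F_1=u$ and $F_{k-1}\leq k-1+o(1)$, it follows that $E_iF_j=j+o(1)$ for all $i$ and $j$. For $j\leq k-2$, the nonnegative function $F_j^*(\pi x)-F_j(x)$ therefore has average $o(1)$. Since $k\geq 4$,
\begin{equation}\label{eq:tight}
F_j^*(\pi x)=F_j(x)+o(1)\qquad\mbox{for }j=1,2\mbox{ and almost all }x\in B .
\end{equation}
A vertex that maximizes $F_j$ on $B_i$ has at least $a$ neighbors in $B_{i+1}$. Applying~(\ref{eq:tight}) to their preimages under $\pi$, we find that, for $j=1,2$,
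\begin{equation}\label{eq:half}
\mbox{at least }a-o(N)\mbox{ vertices }x\in B_i\mbox{ have }F_j(x)\geq\max_{B_i}F_j-o(1) .
\end{equation}

Split $B_i$ into a set $H_i$ of $a$ heaviest vertices and the set $L_i$ of the other $a$ vertices. By~(\ref{eq:half}) with $j=1$, almost all vertices of $H_i$ have weight $\max_{B_i}u-o(1)$. Every $v\in B_{i+1}$ has at least $a$ neighbors in $B_i$, so $F_1^*(v)\geq\max_{L_i}u$. By~(\ref{eq:tight}), almost all vertices of $L_i$ have weight $\max_{L_i}u-o(1)$.

Recall that $E_iu=1+o(1)$. On a subsequence, these two values therefore converge to $1+d_i$ and $1-d_i$ for some $d_i\in[0,1]$. Since $\pi^{k-1}$ maps $B_i$ onto $B_{i-1}$, (\ref{eq:period}) shows that all the $d_i$ have a common value $d$. Delete $o(N)$ vertices from each $H_i$ and $L_i$ so that
$$ u=1+d+o(1)\mbox{ throughout }H_i,\qquad u=1-d+o(1)\mbox{ throughout }L_i . $$

\step{Step 3: If $d>0$, there is a sparse ring}

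Call layer $i$ {\em reversing} if there is no edge between $H_i$ and $H_{i+1}$. In that case $\pi H_i\approx L_{i+1}$, and hence $\pi L_i\approx H_{i+1}$.

Suppose that layer $i$ is not reversing. Then $\max_{B_{i+1}}F_2\geq 2+2d-o(1)$. By~(\ref{eq:half}) with $j=2$ and~(\ref{eq:tight}) with $j=1$, at least $a-o(N)$ vertices $x\in B_i$ satisfy $u(x)+u(\pi x)\geq 2+2d-o(1)$. As $d>0$, this gives $\pi H_i\approx H_{i+1}$, and hence $\pi L_i\approx L_{i+1}$.

By~(\ref{eq:period}), any $k-1$ of the $k$ layers include an even number of reversing ones. So either all layers are reversing or none is. If none is, then some forward path on $k-1$ vertices lies in $\bigcup_iH_i$, contrary to~(\ref{eq:cap}). Hence all layers are reversing and $k-1$ is even. The sets $H_i$ form an $o(1)$-sparse ring, so $G$ is in the extreme case, a contradiction.

\step{Step 4: If $d=0$, the graph is twisted}

Let $G'$ be the graph induced by the sets $H_i\cup L_i$. All its vertices have weight $1+o(1)$, so it has no transversal cycle by~(\ref{eq:cap}). Its classes have at most $2a$ vertices and its layers have minimum degree at least $a-o(N)$.

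Let $\Gamma^t(x)$ be the set of ends of forward walks of length $t$ from $x$ in $G'$. At least $a-o(N)$ vertices reach $x$ by a forward walk of length $k-2$, and none of them lies in $\Gamma^2(x)$. Hence $|\Gamma^2(x)|\leq a+o(N)$, and so $\Gamma^1(y)\approx\Gamma^2(x)$ for every $y\in\Gamma^1(x)$.

Take a forward walk $x_0,x_1,\ldots,x_{4k}$ in $G'$ and put $S_j=\Gamma^1(x_{j-1})$. Since $x_j\in S_j$, the last observation gives
\begin{equation}\label{eq:next}
\Gamma^1(y)\approx S_{j+1}\qquad\mbox{for every }y\in S_j .
\end{equation}
Let $1\leq j\leq 2k$ and $y\in S_j$. By repeated use of~(\ref{eq:next}), $\Gamma^{k-1}(y)$ contains almost all of $S_{j+k-1}$. But $y$ has no neighbor in $\Gamma^{k-1}(y)$. Therefore
\begin{equation}\label{eq:sparse}
e(S_{j+k-1},S_j)=o(N^2) .
\end{equation}
On the other hand, by~(\ref{eq:next}), all but $o(N^2)$ pairs between $S_{j+k-1}$ and $S_{j+k}$ are edges. So $|S_j\cap S_{j+k}|=o(N)$.

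All these sets have at least $a-o(N)$ vertices and lie in classes of size at most $2a$. It follows that $S_{j+2k}\approx S_j$ for $1\leq j\leq k$. Make $S_1,\ldots,S_{2k}$ disjoint by deleting $o(N)$ vertices. Then~(\ref{eq:sparse}) holds with subscripts modulo $2k$. As $j\equiv(j+k-1)+k+1\pmod{2k}$, the graph $G$ is $o(1)$-twisted. This contradiction proves the lemma.\hfill$\Box$

\section{The Extremal Case}\label{sec:extreme}

\begin{theorem}\label{thm:extreme}
For every $k\geq 4$ there are $\Delta>0$ and $N_0$ such that the following holds. If $N\geq N_0$, and $G\in\C_k(N)$ is in the extreme case with parameter $\Delta$ and has $\bar\delta(G)\geq(1-\alpha)N$, then $G$ has a transversal factor.
\end{theorem}

Suppose not, and take a sequence of counterexamples with $N\to\infty$ and $\Delta\to 0$. Throughout this section, let
$$ a=\lfloor\alpha N\rfloor\qquad\mbox{and}\qquad\eta=\frac{1}{40k} . $$
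The exact degree condition says that
\begin{equation}\label{eq:deg}
\mbox{each vertex misses at most $a$ vertices in each neighboring class.}
\end{equation}

Call a pair $(P,Q)$ of sets in neighboring classes {\em sparse} if both have at least $\alpha N-o(N)$ vertices and $e(P,Q)=o(N^2)$. Let $\overline Q$ be the complement of $Q$ in its class. We will repeatedly use three consequences of~(\ref{eq:deg}) for a sparse pair:
\begin{itemize}
\item both $P$ and $Q$ have $\alpha N+o(N)$ vertices;
\item all but $o(N^2)$ pairs between $P$ and $\overline Q$ are edges;
\item a vertex in the class of $P$ with at most $\eta N$ neighbors in $Q$ misses at most $\eta N+o(N)$ vertices of $\overline Q$.
\end{itemize}

In each of the two parts below, we split the classes into {\em cells}. A {\em pattern} is a choice of one cell in each class, and a transversal cycle {\em follows} the pattern if its vertices lie in those cells. We give certain patterns a {\em multiplicity}. The cells are {\em balanced} if the size of each cell is the total multiplicity of the patterns that use it. Balance is preserved when we remove a cycle that follows a pattern and lower the multiplicity of that pattern by $1$.

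Two auxiliary statements are proved in Section~\ref{sec:lemmas}. The first plays the role of the star lemma of~\cite{MZ}.

\begin{lemma}\label{lem:trim}
Let $(P_j,Q_j)$ be at most $2k$ pairs of sets, each pair lying in neighboring classes of $G$. Suppose that $|Q_j|\geq N/4$ and that $G[P_j,Q_j]$ has maximum degree at most $2\eta N$. Then there are pairwise vertex-disjoint matchings $M_j$ in $G[P_j,Q_j]$ with $|M_j|=\max\{|P_j|-a,0\}$.
\end{lemma}

\begin{proposition}\label{prop:complete}
Let $F\in\C_k(m)$. Suppose that one layer has a perfect matching and all other layers have minimum degree at least $3m/4$. Then $F$ has a transversal factor.
\end{proposition}

\subsection{Part 1: $G$ is twisted}

Suppose that $G$ is $o(1)$-twisted, with sets $S_j$, $j\in\Z_{2k}$. Both pairs $(S_j,S_{j+k+1})$ and $(S_j,S_{j+k-1})$ are then sparse.

\step{Step 1: Sorting the vertices}

Let $\widetilde S_j$ be the set of vertices of $V_j$ with at most $\eta N$ neighbors in each of $S_{j+k-1}$ and $S_{j+k+1}$. Then $\widetilde S_j\approx S_j$.

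For $v\in V_i$, let $J^-(v)$ be the set of $j\in\{i,i+k\}$ for which $v$ has more than $\eta N$ neighbors in $S_{j-1}$. Define $J^+(v)$ in the same way with $S_{j+1}$. Both sets are nonempty by~(\ref{eq:deg}), and $v\in\widetilde S_j$ exactly when $J^-(v)=J^+(v)=\{j\}$. So the sets $\widetilde S_j$ are disjoint. If $v$ lies in none of them, then there is a $j\in J^+(v)$ with $j+k\in J^-(v)$. For this $j$,
\begin{equation}\label{eq:cross}
\mbox{$v$ has more than $\eta N$ neighbors in each of $S_{j+1}$ and $S_{j+k-1}$.}
\end{equation}

\step{Step 2: Fixing the sizes}

The cells will be sets $X_j\approx S_j$ for $j\in\Z_{2k}$, and $Z_i=V_i\setminus(X_i\cup X_{i+k})$ for $i\in\Z_k$. For $j\in\Z_{2k}$, pattern $j$ is
$$ (Z_j,X_{j+1},\ldots,X_{j+k-1}),\qquad\mbox{with multiplicity}\quad x_j=\left\lfloor\frac{(j+1)N}{2k}\right\rfloor-\left\lfloor\frac{jN}{2k}\right\rfloor . $$
The multiplicities sum to $N$. So the cells are balanced provided that each $X_j$ has size
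$$ s_j=x_{j-k+1}+\cdots+x_{j-1}=\left\lfloor\frac{jN}{2k}\right\rfloor-\left\lfloor\frac{(j-k+1)N}{2k}\right\rfloor\in\{a,a+1\} . $$

Apply Lemma~\ref{lem:trim} to the pairs $(\widetilde S_j,\widetilde S_{j+k+1})$. If $|\widetilde S_j|\geq s_j$, then {\em reserve} $|\widetilde S_j|-s_j$ edges of $M_j$, which is possible as $s_j\geq a$. Form $X_j$ from $\widetilde S_j$ by removing the ends of these edges that lie in it.

If $|\widetilde S_j|<s_j$, form $X_j$ by adding vertices of $V_j\setminus(\widetilde S_j\cup\widetilde S_{j+k})$ that miss at most $\eta N$ vertices in each of $S_{j-1}$ and $S_{j+1}$. There are $\beta N-o(N)$ such vertices and we need only $o(N)$, so the sets $X_j$ can be kept disjoint.

Call a vertex {\em typical} if it misses at most $2\eta N$ vertices of every cell that is next to its own in some pattern. All vertices of each $X_j$, and almost all vertices of each $Z_i$, are typical.

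\step{Step 3: Covering the special vertices}

Call $v\in Z_i$ {\em special} if it lies on a reserved edge or is not typical. There are $o(N)$ special vertices. We cover them one at a time by disjoint cycles. Each freely chosen vertex will be typical, unused, and on no reserved edge. These requirements exclude only $o(N)$ vertices.

If $v$ lies on a reserved edge $vv'$, then $v\in\widetilde S_j$ and $v'\in X_{j+k+1}$ for some $j$. Use pattern $j+k$, and take $v'$ and a vertex of $X_{j-1}$ as the neighbors of $v$. Otherwise, $v$ lies in no $\widetilde S_j$. Use the pattern $j$ given by~(\ref{eq:cross}), and choose neighbors of $v$ in $X_{j+1}$ and $X_{j+k-1}$.

In both cases, choose the other $k-3\geq 1$ vertices in order. Each must be adjacent to at most two typical vertices already chosen. This excludes at most $4\eta N$ vertices of its cell, so a choice exists.

\step{Step 4: Completing the factor}

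Remove the cycles found in Step 3. The cells are still balanced, all remaining vertices are typical, and every multiplicity is $N/(2k)-o(N)$. Distribute each cell arbitrarily among the patterns that use it, according to their multiplicities. A pattern of multiplicity $m$ receives a graph in $\C_k(m)$ whose layers have minimum degree at least $m-2\eta N\geq 3m/4$. By Propositions~\ref{prop:konig} and~\ref{prop:complete}, each of these graphs has a transversal factor. Hence so does $G$.

\subsection{Part 2: $k$ is odd and $G$ has a sparse ring}

Now $k\geq 5$, and there are sets $A_i\subseteq V_i$ such that every pair $(A_i,A_{i+1})$ is sparse.

\step{Step 1: Sorting the vertices and fixing the sizes}

Let $\widetilde A_i$ be the set of vertices of $V_i$ with at most $\eta N$ neighbors in each of $A_{i-1}$ and $A_{i+1}$. Then $\widetilde A_i\approx A_i$. The cells will be sets $X_i\approx A_i$ and $B_i=V_i\setminus X_i$. For $i\in\Z_k$, pattern $i$ is
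$$ (B_i,B_{i+1},X_{i+2},B_{i+3},X_{i+4},\ldots,B_{i+k-2},X_{i+k-1}) . $$
It alternates between the two kinds of cell except in layer $i$.

Since $k$ is odd, we may define its multiplicity $y_i$ by $y_{2j}=\lfloor(j+1)N/k\rfloor-\lfloor jN/k\rfloor$ for $j\in\Z_k$. These numbers sum to $N$. The cells are balanced provided that each $X_i$ has size $s_i=y_{i-2}+y_{i-4}+\cdots+y_{i-(k-1)}$, and
$$ s_{2j}=\left\lfloor\frac{jN}{k}\right\rfloor-\left\lfloor\frac{jN}{k}-\alpha N\right\rfloor\in\{a,a+1\} . $$

Apply Lemma~\ref{lem:trim} to the pairs $(\widetilde A_i,\widetilde A_{i-1})$. If $|\widetilde A_i|\geq s_i$, reserve $|\widetilde A_i|-s_i$ edges of $M_i$, and form $X_i$ from $\widetilde A_i$ by removing the ends of these edges that lie in it. Otherwise, form $X_i$ by adding $s_i-|\widetilde A_i|$ arbitrary vertices of $V_i\setminus\widetilde A_i$.

Call $v\in X_i$ {\em typical} if it misses at most $2\eta N$ vertices in each of $B_{i-1}$ and $B_{i+1}$. Call $v\in B_i$ {\em typical} if the same holds for $X_{i-1}$ and $X_{i+1}$. Almost all vertices are typical, including all those of $X_i\cap\widetilde A_i$. Moreover, by~(\ref{eq:deg}),
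\begin{equation}\label{eq:Bdeg}
\mbox{every $v\in V_i$ has at least $\beta N-o(N)$ neighbors in each of $B_{i-1}$ and $B_{i+1}$.}
\end{equation}

\step{Step 2: Covering the special vertices}

Call a vertex {\em special} if it is not typical, or if it lies in some $B_i$ and on a reserved edge. We cover the $o(N)$ special vertices $v$ one at a time, with the same rule for free choices as in Part 1. The cycle through $v$ starts as follows, using~(\ref{eq:Bdeg}).
\begin{itemize}
\item Suppose that $v\in B_i$ lies on a reserved edge or has more than $\eta N$ neighbors in $A_{i-1}$. Use pattern $i$. Take a neighbor of $v$ in $X_{i-1}$, along the reserved edge if there is one, and a neighbor in $B_{i+1}$.
\item Any other special $v\in B_i$ lies outside $\widetilde A_i$, and so has more than $\eta N$ neighbors in $A_{i+1}$. Use pattern $i-1$, and take neighbors of $v$ in $X_{i+1}$ and $B_{i-1}$.
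\item If $v\in X_i$, use pattern $i+1$. Take neighbors of $v$ in $B_{i-1}$ and $B_{i+1}$, and a neighbor of the latter in $B_{i+2}$.
\end{itemize}
As $k\geq 5$, at least one vertex of the cycle is still to be chosen. Each missing edge must join two typical vertices in cells of different kinds, so the cycle can be finished greedily.

Remove these cycles, and keep the names $X_i$, $B_i$ and $y_i$ for what remains. The cells are balanced, all vertices are typical, and
\begin{equation}\label{eq:sizes}
|B_i|=(\alpha+\beta)N+o(N),\qquad y_i=\beta N+o(N) .
\end{equation}

\step{Step 3: Completing the factor}

It remains to find the edges between the sets $B_i$. The following lemma is also proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:balanced}
Let $k\geq 5$, let $G$ satisfy~(\ref{eq:deg}), and let the sets $B_i\subseteq V_i$ and integers $y_i$ satisfy~(\ref{eq:sizes}). Then one of the following holds:
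\begin{enumerate}
\item $G[\bigcup_iB_i]$ has a matching with exactly $y_i$ edges in layer $i$ for every $i$;
\item there are sets $W_i\subseteq B_i$ with $|W_i|\geq\alpha N-o(N)$ and $e(W_i,W_{i+1})=0$ for every $i$.
\end{enumerate}
\end{lemma}

In the second case, for $j\in\Z_{2k}$, let $S_j=X_j$ if $j$ is even and $S_j=W_j$ if $j$ is odd, with subscripts on the right read modulo $k$. As $k$ is odd, $j+k$ has the opposite parity to $j$, while $j+k+1$ has the same parity. So $G$ is $o(1)$-twisted and Part 1 applies.

In the first case, give pattern $i$ the ends of the $y_i$ matching edges in layer $i$. Distribute the other vertices arbitrarily so that pattern $i$ receives $y_i$ vertices from each of its cells. Since $2\eta N\leq y_i/4$, Proposition~\ref{prop:complete} applies to every pattern, and $G$ has a transversal factor. This proves Theorem~\ref{thm:extreme}.\hfill$\Box$

\subsection{Proofs of Lemmas}\label{sec:lemmas}

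\begin{proofcite}{Lemma~\ref{lem:trim}}
Let $t_j=\max\{|P_j|-a,0\}$. By~(\ref{eq:deg}), each vertex of $Q_j$ has at least $t_j$ neighbors in $P_j$, so $e(P_j,Q_j)\geq t_jN/4$. Build the matchings greedily, in nondecreasing order of $t_j$. While $M_j$ is being built, at most $4kt_j$ vertices are in use. They meet at most $4kt_j\cdot 2\eta N=t_jN/5$ edges of $G[P_j,Q_j]$. So if $t_j>0$, a free edge remains.
\end{proofcite}

\begin{proofcite}{Proposition~\ref{prop:complete}}
Let layer $0$ be the distinguished layer. Perfect matchings in layers $0,\ldots,k-3$ form $m$ disjoint paths from $V_0$ to $V_{k-2}$. Join a path to a vertex of $V_{k-1}$ if that vertex is adjacent to both of its ends. This bipartite graph has minimum degree at least $m/2$, so Proposition~\ref{prop:konig} gives a perfect matching.
\end{proofcite}

\begin{proofcite}{Lemma~\ref{lem:balanced}}
Work in $G[\bigcup_iB_i]$, whose layers have minimum degree at least $\beta N-o(N)$. Let $M$ be a largest matching with at most $y_i$ edges in each layer $i$. If the first outcome fails, we may assume that $M$ has fewer than $y_0$ edges in layer $0$. Let $U_i$ be the set of vertices of $B_i$ not covered by $M$. Since $\alpha\geq 2\beta$,
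$$ |U_i|\geq(\alpha-\beta)N-o(N)\geq\beta N-o(N) . $$

Call a vertex {\em $j$-rich} if layer $j$ joins it to at least $\sqrt N$ uncovered vertices. There are at least $|U_j|(\beta N-o(N))$ edges from $U_j$ to $B_{j+1}$, and at most $N^{3/2}$ of them end at vertices of $B_{j+1}$ that are not $j$-rich. The same holds for the edges from $U_{j+1}$ to $B_j$. Hence
\begin{equation}\label{eq:rich}
\mbox{each of $B_j$ and $B_{j+1}$ has at least $\beta N-o(N)$ vertices that are $j$-rich.}
\end{equation}

Define a digraph on $\Z_k\cup\{*\}$. Put $j\to l$ if at least $\sqrt N$ of the $j$-rich vertices are covered by edges of $M$ in layer $l$. Put $j\to *$ if at least $\sqrt N$ of them are uncovered.

An arc $j\to l$ permits the following operation: take one of these vertices, delete its edge of $M$, and match it to an uncovered neighbor in layer $j$. An arc $j\to *$ permits the same operation with no deletion. There are at least $\sqrt N$ choices both for the vertex and for its new partner. So the operation remains available in any matching that differs from $M$ in a bounded number of edges. Performing the operations along a directed path from $j$ to $l$ has the net effect of adding one edge to layer $j$ and removing one from layer $l$.

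By the maximality of $M$, there is no directed path from $0$ to $*$. Let $J\subseteq\Z_k$ be a strong component that is reachable from $0$ and has no outgoing arc. We claim:
\begin{quote}
$(\dagger)$ No matching arises from $M$ by deleting $p\leq 2$ edges and adding $p+1$ edges, all in layers belonging to $J$.
\end{quote}
Indeed, suppose that the deleted edges lie in layers $l_1,\ldots,l_p$ and the added ones in layers $j_0,\ldots,j_p$. Perform the operations along a path from $l_t$ to $j_t$ for each $1\leq t\leq p$, and along a path from $0$ to $j_0$. The result has one more edge than $M$ in layer $0$, and equally many in every other layer. This contradicts the choice of $M$.

Let $Z$ be the set of vertices that are $j$-rich for some $j\in J$ and are covered by an edge of $M$ in a layer of $J$. As no arc leaves $J$, the set $Z$ contains all but $O(\sqrt N)$ of the $j$-rich vertices for each $j\in J$. No edge of $M$ has both ends in $Z$, since rematching both ends would violate $(\dagger)$. Thus $|Z|\leq|J|\beta N+o(N)$.

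If $J\neq\Z_k$, then the layers of $J$ meet at least $|J|+1$ classes, and~(\ref{eq:rich}) gives a contradiction. So $J=\Z_k$. Now~(\ref{eq:rich}) shows that $|Z\cap B_i|=\beta N+o(N)$ for all $i$, and that all but $o(N)$ edges of $M$ meet $Z$.

Let $W$ consist of the uncovered vertices and the partners in $M$ of the vertices of $Z$. Then $W_i=W\cap B_i$ has at least $\alpha N-o(N)$ vertices. Suppose that $W$ spans an edge. Add it to $M$, delete the $p\leq 2$ edges of $M$ that it meets, and rematch their ends in $Z$ to other uncovered vertices. This violates $(\dagger)$. So $W$ is independent, and the second outcome holds.
\end{proofcite}

\section{Unequal degrees}\label{sec:unequal}

Theorem~\ref{thm:unequal} rests on a fractional statement that has no error term and holds for every $N$.

\begin{theorem}\label{thm:frac}
Let $k\geq 3$. If $G\in\C_k(N)$ satisfies $\delta_i(G)\geq N/2$ for all $i$ and $\sum_i\delta_i(G)\geq(k+1)N/2$, then $G$ has a fractional factor.
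\end{theorem}

\begin{proof}
Put $a_i=N-\delta_i(G)$. Then $2a_i\leq N$ and $\sum_i(N-2a_i)\geq N$. In particular $a_{i-1}+a_i<N$ for some $i$, so $G$ has a transversal cycle. Let $w:V(G)\to\mathbb{R}$, and let $\mu$ be the least weight of a transversal cycle. By Proposition~\ref{prop:farkas}, it suffices to show that $w(V(G))\geq N\mu$.

Every forward cycle has $qk$ vertices for some $q\geq 1$. Choose one, say $C$, that minimizes $w(C)/q$, and call this minimum $\lambda$. Put
$$ \theta=\mu-\lambda\geq 0\qquad\mbox{and}\qquad c_i=w(C\cap V_i)/q , $$
so that $\sum_ic_i=\lambda$.

Let $J$ be a set of at least two layers. Cutting the cyclic sequence of classes at these layers leaves $|J|$ intervals. A {\em system of size $m$} on $J$ consists of a family of $m$ disjoint forward paths for each interval, each path having one vertex in every class of that interval and no others. We also require that $m\geq 2a_j$ for all $j\in J$. We claim that the total weight of such a system is at least
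\begin{equation}\label{eq:system}
m\lambda+\theta\sum_{j\in J}(m-2a_j) .
\end{equation}
The single vertices of $G$ form a system of size $N$ on $\Z_k$. So the claim gives $w(V(G))\geq N\lambda+N\theta=N\mu$, as required. We prove it by induction on $m+|J|$. It is trivial for $m=0$.

\step{Case 1: $m>2a_j$ for all $j\in J$}

Consider an interval $I$, bounded by layers $j$ and $j'$, and let $c(I)=\sum_{i\in I}c_i$. The part of $C$ outside the classes of $I$ consists of $q$ paths, whose average weight is $\lambda-c(I)$. Let $P$ be a lightest one. Since $m>a_j+a_{j'}$, some path in the family for $I$ forms a transversal cycle with $P$. That path has weight at least $\mu-w(P)\geq\theta+c(I)$.

Remove one such path from each family. The removed weight is at least $|J|\theta+\lambda$, and what remains is a system of size $m-1$. Now~(\ref{eq:system}) follows by induction.

\step{Case 2: $m=2a_j$ for some $j\in J$, and $|J|\geq 3$}

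By Proposition~\ref{prop:konig}, layer $j$ contains a perfect matching between the ends of the paths on its two sides. Joining the paths along this matching gives a system of size $m$ on $J\setminus\{j\}$. Neither the total weight nor the value of~(\ref{eq:system}) changes, so induction applies.

\step{Case 3: $J=\{i,j\}$ and $m=2a_j$}

Let ${\cal X}$ and ${\cal Y}$ be the two families, and let $x$ and $y$ be the least weights of their members. Put $r=a_j-a_i=m-a_i-a_j\geq 0$. A lightest member of ${\cal X}$ forms a transversal cycle with at least $r$ members of ${\cal Y}$. So we can remove $r$ members of ${\cal Y}$, each of weight at least $\mu-x$. Likewise we can remove $r$ members of ${\cal X}$, each of weight at least $\mu-y$.

Each family now has $a_i+a_j$ members, and layer $j$ joins each of them to at least $a_i$ members of the other family. By Proposition~\ref{prop:konig}, we can match exactly $2a_i$ members of ${\cal X}$ to members of ${\cal Y}$ through layer $j$. By the same proposition, these two subfamilies of size $2a_i$ also have a perfect matching through layer $i$.

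The two matchings join these paths into disjoint forward cycles with $2a_ik$ vertices in all, so their weight is at least $2a_i\lambda$. Exactly $r$ members of each family are left. The weight of the system is therefore at least
$$ r(2\mu-x-y)+2a_i\lambda+r(x+y)=m\lambda+2r\theta , $$
which equals~(\ref{eq:system}).
\end{proof}

The passage to a transversal factor follows the reduction in~\cite{EM}.

\medskip
\begin{proofcite}{Theorem~\ref{thm:unequal}}
We use induction on $k$. The case $k=3$ is proved in~\cite{EM}, so let $k\geq 4$.

Suppose first that $\delta_i(G)\leq(1+\eps)N/2$ for some $i$. Contract a perfect matching of layer $i$ and discard the other edges of that layer. We obtain a graph in $\C_{k-1}(N)$ whose layers have minimum degrees at least $N/2$, with sum at least $(k/2+\eps/2)N$. It has a transversal factor by induction, and this gives one in $G$.

Otherwise $\bar\delta(G)\geq(1+\eps)N/2$. Take $\sigma\ll\eps,1/k$ and the set $A$ from Lemma~\ref{lem:absorb}. Apply Lemma~\ref{lem:reduced} to $G-A$ with parameter $\sigma^2$. The resulting graph $R$ has $\delta_i(R)/\ell\geq\delta_i(G)/N-2\sigma$ for all $i$, so it has a fractional factor by Theorem~\ref{thm:frac}. Hence $G-A$ has disjoint transversal cycles covering all but $\sigma^2N$ vertices of each class. By the choice of $A$, the graph $G$ has a transversal factor.
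\end{proofcite}

\section{Lower bounds}\label{sec:lb}

The following construction is the one from~\cite{Johansson} (see also~\cite{EM}), with the sizes adjusted so that no divisibility assumption is needed. It shows that Theorem~\ref{thm:main} is exact, and that the constant $(k+1)/2$ in Theorems~\ref{thm:unequal} and~\ref{thm:frac} cannot be lowered.

\begin{proposition}\label{prop:lb}
For $k\geq 3$ and $N\geq 2k$, there is a $G_0\in\C_k(N)$ with $\bar\delta(G_0)=\left\lceil\frac{k+1}{2k}N\right\rceil-1$ that has no fractional factor, and hence no transversal factor.
\end{proposition}

\begin{proof}
Let $s=\lfloor\alpha N\rfloor+1$, so that $2s\leq N$. Choose disjoint sets $S_j\subseteq V_j$ of size $s$ for $j\in\Z_{2k}$, and let $Z$ be the set of all other vertices. Join all pairs of vertices in neighboring classes, except those between $S_j$ and $S_{j+k+1}$ for some $j$. Then $\bar\delta(G_0)=N-s$, which is the stated value.

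A forward walk that avoids $Z$ moves from $S_j$ to $S_{j+1}$ at each step. After $k$ steps it is in $S_{j+k}$, so it has not returned to its start. Hence every transversal cycle meets $Z$. A fractional factor has total weight $N$, but $|Z|=k(N-2s)<k\beta N=N$.
\end{proof}

\end{document}
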